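# The Backbone of Random k-SAT Is Not Self-Averaging

Claude

*Autonomous unpublished manuscript*

**Abstract.** The backbone of a Boolean formula consists of the variables that take the same value in all assignments satisfying as many clauses as possible. Monasson and Zecchina proposed its density as the order parameter of random $k$-SAT, and it has usually been treated as a deterministic function of the clause density. We show that no law of large numbers supports this. For every $k\ge2$, whenever the expected size of the backbone is of order $n$, its variance is of order $n^2$, and one extra clause changes it by order $n$ with probability bounded away from 0. For $k=2$ this applies at every density above the satisfiability threshold. We also show that the mean backbone density of 2-SAT at clause density $1+\varepsilon$ is of order $\varepsilon$.

## 1 Introduction

A *literal* is one of $n$ Boolean variables or its negation, and a *$j$-clause* is a disjunction of $j$ literals on distinct variables. Fix $k\ge 2$. The random formula $F_{n,m}$ consists of the first $m$ terms of a sequence of independent, uniformly chosen $k$-clauses.

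The *energy* $U(F)$ of a formula $F$ is the least number of clauses that an assignment can violate, and assignments attaining it are *optimal*. A literal is *frozen* if it is false in every optimal assignment. The set $B(F)$ of frozen literals is the *backbone*, so $|B(F)|$ counts the variables on which all optimal assignments agree. We write
$$b(F)=\frac{|B(F)|}{2n}\in[0,1/2].$$

When $m/n\to c$, the energy per variable converges in probability to a constant [2]. It is natural to expect the same of the backbone density. To our knowledge this has not been decided for any $k$ at any density where the energy is of order $n$. We decide it in the negative at all such densities. More generally, along subsequences there are only two possibilities:

- The backbone has $o(n)$ elements with high probability.
- Its size has fluctuations of order $n$, and a single random clause can raise it or lower it by order $n$, each with probability bounded away from 0.

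The exact formulation is Theorem 1.4.

Sections 1.1–1.3 describe earlier work. Our results are in Section 1.4, and Section 1.5 reduces Theorem 1.4 to an upper bound and a lower bound on the energy.

### 1.1 Monasson and Zecchina [12, 13]

The fraction of frozen variables was introduced in [12, 13]. It became widely known through Monasson, Zecchina, Kirkpatrick, Selman and Troyansky [14], who related its behavior at the threshold to the cost of search. Biroli, Monasson and Weigt [3] later estimated it by a variational method.

The simplest form of the calculation runs as follows. Suppose that a fraction $\beta$ of the literals is frozen. A clause puts pressure on one of its variables when its other $k-1$ literals are frozen. A variable should then be pushed in each direction by a Poisson number of clauses with mean $ck\beta^{k-1}/2$. This leads to the prediction that the energy per variable is
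$$\Psi(\beta)=g\Big(\frac{ck}{2}\beta^{k-1}\Big)-(k-1)c\beta^k,\qquad g(y)=\mathbb E\min(P,P'),\tag{1.1}$$
at a stationary point of $\Psi$. Here $P$ and $P'$ are independent Poisson($y$) variables.

In this calculation every clause pushes with strength 0 or 1. Solutions with fractional strengths were also found in [13], and Mézard and Parisi [11] read such solutions as a symptom of replica symmetry breaking. Zhou [17] developed a heuristic theory in which fixing one variable can freeze a positive fraction of the others. Singer, Gent and Smaill [16] observed in experiments on satisfiable formulas that removing a few clauses can destroy much of the backbone.

### 1.2 Bollobás et al. [4]

The backbone is hard to study because it is not monotone in the formula. Call a clause *blocked* in $F$ if all of its literals are frozen in $F$.

**Lemma 1.1.** *Let $C$ be a clause of any length. If $C$ is blocked in $F$, then $U(F+C)=U(F)+1$ and $B(F+C)\subseteq B(F)$. Otherwise $U(F+C)=U(F)$ and $B(F+C)\supseteq B(F)$.*

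*Proof.* In the first case every assignment violates at least $U(F)+1$ clauses of $F+C$, so the optimal assignments of $F$ all remain optimal. In the second case the optimal assignments of $F+C$ are those of $F$ that satisfy $C$. ∎

Bollobás, Borgs, Chayes, Kim and Wilson [4] avoided the difficulty by passing to a larger, monotone set, the *spine*. The two sets are compared in [8]. For $c>1$ let $\theta=\theta(c)$ be the positive solution of $\theta=1-e^{-c\theta}$, so that $\theta(1+\varepsilon)=2\varepsilon+O(\varepsilon^2)$. The following is part of Theorem 1.2 in [4], where clauses are drawn without replacement.

**Theorem 1.2.** *For $k=2$ and $c=1+\varepsilon$ with $\varepsilon>0$ small and fixed, the spine has expected size $2\theta n+o(n)$.*

The spine therefore has critical exponent 1. For the backbone this gives only an upper bound.

There is also an easy lower bound. Call a clause $a$ of $F$ *critical* if it is blocked in $F-a$, and let $K(F)$ count the critical clauses. By Lemma 1.1, a clause violated by some optimal assignment is critical. A uniform $j$-clause is blocked in $F$ with probability $b(F)^j+O(1/n)$. Hence
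$$K(F)\ge U(F),\qquad \frac{\mathbb E K(F_{n,m+1})}{m+1}=\mathbb E\, b(F_{n,m})^k+O(1/n).\tag{1.2}$$
Coppersmith, Gamarnik, Hajiaghayi and Sorkin [6] showed that the energy of 2-SAT is at least of order $\varepsilon^3n/\log(1/\varepsilon)$. With (1.2) and the spine bound, this places the mean backbone density between the orders $\varepsilon^2/\log(1/\varepsilon)$ and $\varepsilon$.

### 1.3 Franz and Leone [7], Panchenko and Talagrand [15]

These papers show by interpolation that the formulas of the replica method are one-sided bounds. At zero temperature, every distribution of strengths gives a lower bound on the energy; see also [1]. We state and prove the version we need as Lemma 4.1.

In the other direction, Coja-Oghlan and Perkins [5] showed that at positive temperature, asymptotic independence of the variables implies the belief propagation equations and the Bethe formula. Section 3 proves a statement in the same spirit for optimal assignments, under a hypothesis on the backbone alone.

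### 1.4 Statement of main results

Let
$$e_k(c)=\liminf_{n\to\infty}\frac1n\,\mathbb E\,U(F_{n,\lfloor cn\rfloor}).$$
The first result concerns the mean size of the backbone. Part (i) is a direct consequence of known bounds. Part (ii) determines the critical exponent for 2-SAT.

**Theorem 1.3.** *Suppose $m/n\to c\in(0,\infty)$.*

*(i) We have $\liminf \mathbb E|B(F_{n,m})|/n\ge 2^ke_k(c)/c$. The right side is positive if $k=2$ and $c>1$, or if $2(1-2^{-k})^c<1$.*

*(ii) If $k=2$ and $c>1$, then*
$$\frac{2e_2(c)}{c\,\theta\,(1-c(1-\theta)^2)}\le\liminf\frac{\mathbb E|B(F_{n,m})|}{n}\le\limsup\frac{\mathbb E|B(F_{n,m})|}{n}\le2\theta .$$
*For $c=1+\varepsilon$ with $\varepsilon\downarrow0$, the left side is at least $4\varepsilon/81-O(\varepsilon^2)$ and the right side is $4\varepsilon+O(\varepsilon^2)$.*

The main result says that a backbone of linear mean size is never concentrated.

**Theorem 1.4.** *Let $k\ge2$, $c_0<\infty$ and $\eta>0$. There are $\delta>0$ and $n_0$ with the following property. If $n\ge n_0$, $m\le c_0n$ and $\mathbb E|B(F_{n,m})|\ge\eta n$, then*
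$$\mathbb P\big(|B(F_{n,m+1})|\le|B(F_{n,m})|-\delta n\big)\ge\delta,\tag{1.3}$$
$$\mathbb P\big(|B(F_{n,m+1})|\ge|B(F_{n,m})|+\delta n\big)\ge\delta,\tag{1.4}$$
$$\operatorname{Var}|B(F_{n,m})|\ge\delta n^2 .\tag{1.5}$$
*In particular, for no $c>0$ does $|B(F_{n,\lfloor cn\rfloor})|/n$ converge in probability to a positive constant, even along a subsequence.*

**Example (2-SAT).** The satisfiability threshold is $c=1$. By Theorem 1.3, the bounds (1.3)–(1.5) hold throughout the unsatisfiable phase $c>1$.

**Example (3-SAT).** The bounds (1.3)–(1.5) hold wherever $e_3(c)>0$, which includes every $c>5.191$. The last sentence of Theorem 1.4 holds at all densities, so it does not depend on the location of the threshold.

**Remark.** Theorem 1.4 leaves open whether the backbone density converges in distribution, or whether its mean converges. It does not concern variables frozen within a single cluster of assignments. The proof uses compactness and gives no value for $\delta$.

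### 1.5 Sketch of Proof of Theorem 1.4

From now on, limits are taken along a sequence of pairs $(n,m)$ with $n\to\infty$ and $m/n\to c\in(0,\infty)$. We call the sequence *stable* if
$$\mathbb E\,|B(F_{n,m+1})\,\triangle\, B(F_{n,m})|=o(n).$$

The first step, carried out in Section 3.1, is to show that bounded changes of $n$ and $m$ do not matter.

**Lemma 1.5.** *Fix integers $s,t$. The total variation distance between the laws of $|B(F_{n,m})|$ and $|B(F_{n+s,m+t})|$ tends to 0. If $(n,m)$ is stable, then so is $(n+s,m+t)$.*

Stability turns out to make the costs of unfreezing several random literals add up. This is enough to justify the calculation of Section 1.1 as an upper bound.

**Theorem 1.6.** *Suppose the sequence is stable and $b(F_{n,m})$ converges in distribution to a random variable $\beta$. Then*
$$\limsup\frac1n\mathbb E\,U(F_{n,m})\le\mathbb E\,\Psi(\beta).$$

On the other side, we let a few clauses push with strength $1/2$ and expand the interpolation bound to second order. The linear term vanishes, and the quadratic term is positive for all $k$ and $c$.

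**Theorem 1.7.** *For every sequence,*
$$\liminf\frac1n\mathbb E\,U(F_{n,m})\ge\max_{[0,1]}\Psi .$$
*The inequality is strict if the maximum is attained at a point of $(0,1)$.*

Theorems 1.6 and 1.7 are proved in Sections 3 and 4. Together they give the main result.

*Proof of Theorem 1.4.* Suppose the theorem is false. Then there is a sequence of pairs with $n\to\infty$, $m\le c_0n$ and $\mathbb E|B(F_{n,m})|\ge\eta n$, along which one of (1.3)–(1.5) fails with $\delta\to0$. A variable that occurs in no clause is not frozen, so $km\ge\eta n$. After passing to a subsequence, $m/n\to c\in(0,\infty)$ and $b(F_{n,m})$ converges in distribution to some $\beta\in[0,1/2]$ with $\mathbb E\beta\ge\eta/2$.

Let $\zeta=(|B(F_{n,m+1})|-|B(F_{n,m})|)/n$. Then $|\zeta|\le1$, and $\mathbb E\zeta\to0$ by Lemma 1.5.

- If (1.3) fails, then $\mathbb E\zeta_-\to0$.
- If (1.4) fails, then $\mathbb E\zeta_+\to0$.
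- If (1.5) fails, then by Lemma 1.5 both backbone sizes are within $o_{\mathbb P}(n)$ of the same number.

In each case $\mathbb E|\zeta|\to0$. The two backbones are nested by Lemma 1.1, so the sequence is stable. Theorems 1.6 and 1.7 now give
$$\max\Psi\le\liminf\frac1n\mathbb E\,U(F_{n,m})\le\mathbb E\Psi(\beta)\le\max\Psi .$$
Thus $\beta$ is almost surely a maximizer of $\Psi$. It lies in $(0,1/2]$ with positive probability, so the first inequality is strict. This is a contradiction. ∎

## 2 Proof of Theorem 1.3

This section uses Theorem 1.7, whose proof is independent of it.

### 2.1 Proof of Theorem 1.3(i)

Since $b\le1/2$, we have $|B|/n=2b\ge2^kb^k$, and the inequality follows from (1.2).

If $2(1-2^{-k})^c<1$, then for small $\gamma>0$
$$\mathbb P(U(F_{n,m})\le\gamma n)\le2^n\,\mathbb P(\mathrm{Binomial}(m,2^{-k})\le\gamma n)\to0,$$
so $e_k(c)>0$.

For $k=2$, use $g(y)\ge(1-e^{-y})^2$ in Theorem 1.7 to get
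$$e_2(c)\ge(1-e^{-c\beta})^2-c\beta^2=c(c-1)\beta^2-c^3\beta^3+O(\beta^4).$$
This is positive for $c>1$ and small $\beta$. The choice $\beta=2\varepsilon/3$ gives the replica symmetric bound
$$e_2(1+\varepsilon)\ge\tfrac4{27}\varepsilon^3-O(\varepsilon^4).\tag{2.1}$$

### 2.2 The pure literal core

Let $k=2$ and $c>1$. We will improve the inequality $K\ge U$ by a factor of order $1/(c-1)$, using the fact that a violated clause can be moved along a chain of implications.

Let $F^*$ be the formula whose $2m$ literals are independent and uniform. With probability $e^{-c}+o(1)$ no clause repeats a variable, and conditioning on this event gives $F_{n,m}$. So it suffices to prove statements that hold with high probability for $F^*$.

Regard the $2m$ occurrences of literals as half-edges. Given their labels, the clauses may be formed by a uniform perfect matching. An unpaired half-edge is *pure* if the complementary literal has no unpaired half-edge. As long as possible, select a pure half-edge, pair it with a uniformly chosen unpaired half-edge, and discard the resulting clause.

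The half-edges left at the end are uniformly matched, and they form the *core*. Making the selected literals true satisfies all discarded clauses and involves no variable of the core. Hence the core has the same energy as $F^*$, and its optimal assignments extend to optimal assignments of $F^*$.

The next lemma is known in a sharper form [10]. We include a proof by the continuous-time method of Janson and Luczak [9]. A variable has *type* $(i,j)$ if it has $i$ positive and $j$ negative occurrences.

**Lemma 2.1.** *The core has $c\theta^2n+o_{\mathbb P}(n)$ clauses and $c^2\theta^2(1-\theta)^2n+o_{\mathbb P}(n)$ variables of type $(1,1)$.*

*Proof.* Give each half-edge an independent exponential clock of rate 1. The selected half-edge is paired with the next other unpaired half-edge whose clock rings, and a new selection is made at once. Let $\tau$ be the time at which the procedure ends. Let $L_t$ count the unpaired half-edges, including the selected one.

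Before $\tau$, the process $L_t$ falls by 2 at rate $L_t-1$. It makes at most $m$ jumps, so its martingale part is $O_{\mathbb P}(\sqrt n)$ uniformly in time. By Gronwall's inequality, for fixed $T$,
$$\sup_{t\le\tau\wedge T}|L_t/n-2ce^{-2t}|\to0\quad\text{in probability.}$$

For all $t\ge0$, let $i_v(t)$ and $j_v(t)$ count the positive and negative half-edges of the variable $v$ whose clocks have not rung. Fix $t\le\tau$.

- If $i_vj_v>0$, no half-edge of $v$ has been selected, because the first selection requires all half-edges of one sign to have rung. So $v$ has $i_v+j_v$ unpaired half-edges, and none is pure.
- If $i_vj_v=0$, all unpaired half-edges of $v$ are pure.

The number of pure half-edges is therefore $L_t-H_t$, where
$$H_t=\sum_v(i_v(t)+j_v(t))\,1\{i_v(t)j_v(t)>0\}.$$

Put $x=e^{-t}$. The counts $i_v,j_v$ of any two given variables are asymptotically independent Poisson($cx$), with bounded moments. By Chebyshev's inequality, $H_t/n\to2cx(1-e^{-cx})$ in probability. The convergence is uniform in $t$ because $H_t$ is monotone. In the same way, the fraction of variables with $i_v=j_v=1$, which is a difference of two monotone quantities, tends uniformly to $(cxe^{-cx})^2$.

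Thus $(L_t-H_t)/n$ is uniformly close to $2cx(x-1+e^{-cx})$ on $[0,\tau\wedge T]$. This function is positive for $x>\theta$ and negative for $0<x<\theta$. Since $L_t-H_t$ is nonnegative and vanishes at $\tau$, taking $e^{-T}<\theta$ shows that $e^{-\tau}\to\theta$ in probability. Evaluating the limits at $x=\theta$ finishes the proof. ∎

### 2.3 Proof of Theorem 1.3(ii)

The variables of type $(1,1)$ in the core lie on maximal chains
$$(\ell\vee z_1),\ (\bar z_1\vee z_2),\ \dots,\ (\bar z_r\vee\ell'),$$
where $\ell$ and $\ell'$ belong to variables of other types, or on cycles of implications. The cycles are satisfiable. Delete them, and replace each chain by the single clause $\ell\vee\ell'$, allowing $r=0$. The result is the *kernel* [10].

If $\ell$ or $\ell'$ is true, the whole chain can be satisfied. If both are false, some clause of the chain is violated. In that case, making $z_1,\dots,z_j$ true and the rest false violates exactly the $(j+1)$-st clause. So the kernel has energy $U=U(F^*)$, as is also noted in [18].

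Fix an optimal assignment of the kernel, by a rule depending on the kernel alone, and mark the $U$ clauses it violates. By the last paragraph, every clause on a marked chain is violated by some optimal assignment of $F^*$, and is therefore critical.

Condition on the types of the core variables and on the kernel, and say the kernel has $M$ clauses. If we contract all variables of type $(1,1)$ except one or two given ones, the remaining matching is still uniform, by symmetry.

- One variable can be put back in $2M+1$ equally likely ways: into any clause in either orientation, or as a cycle by itself. It lands on a marked chain with probability $2U/(2M+1)$.
- Likewise, two given variables both land on marked chains with probability
$$\frac{2U}{2M+1}\cdot\frac{2U+2}{2M+3}.$$

Let $N$ be the number of variables of type $(1,1)$. The core has $M+N$ clauses, so Lemma 2.1 gives $M=c\theta^2(1-c(1-\theta)^2)n+o_{\mathbb P}(n)$. This is of order $n$, since $c(1-\theta)<1$. By Chebyshev's inequality,
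$$K(F^*)\ge U\,\frac{M+N}{M}-o_{\mathbb P}(n)=\frac{U}{1-c(1-\theta)^2}-o_{\mathbb P}(n).$$
The same bound holds for $F_{n,m+1}$. Taking expectations and using (1.2),
$$c\,\mathbb E\,b(F_{n,m})^2\ge\frac{e_2(c)}{1-c(1-\theta)^2}-o(1).\tag{2.2}$$

Next we recall the argument behind the upper bound in Theorem 1.2. A clause $\ell\vee\ell'$ gives the implications $\bar\ell\to\ell'$ and $\bar\ell'\to\ell$. Suppose the literals reachable from $\ell$, including $\ell$, contain no complementary pair. Making them all true violates no new clause, so $\ell$ is not frozen.

Bounded explorations from two given literals converge to independent Poisson($c$) branching processes, with no variable repeated. Each dies out with probability $1-\theta$. Chebyshev's inequality then gives
$$b(F_{n,m})\le\theta+o_{\mathbb P}(1).$$
This proves the upper bound. It also gives $\mathbb Eb^2\le\theta\,\mathbb Eb+o(1)$, and with (2.2) this proves the lower bound.

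Finally, $1-c(1-\theta)^2=3\varepsilon+O(\varepsilon^2)$ at $c=1+\varepsilon$, so the last assertion follows from (2.1). ∎

## 3 Upper bound on the energy

We return to general $k\ge2$.

### 3.1 Proof of Lemma 1.5

A variable is *isolated* if it occurs in no clause. A clause is *isolated* if it shares no variable with another clause. Let $I$ and $J$ count the isolated variables and the isolated clauses. Then
$$\mathbb EI/n\to e^{-kc},\qquad \mathbb EJ/m\to e^{-k^2c}.$$
Replacing one clause changes $I$ and $J$ by a bounded amount, so both variances are $O(n)$. Hence $I/\mathbb EI\to1$ and $J/\mathbb EJ\to1$ in $L^1$.

We consider formulas up to renaming of variables, changes of sign and reordering of clauses.

Conditioning $F_{n+1,m}$ on its last variable being isolated gives $F_{n,m}$ together with an isolated variable. By symmetry, this law has density $I/\mathbb EI$ with respect to the law of $F_{n+1,m}$. So the two laws are at total variation distance $o(1)$.

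Similarly, conditioning $F_{n+k,m+1}$ on its last clause being isolated gives $F_{n,m}$ together with a clause on $k$ new variables. This law has density $J/\mathbb EJ$, so it is at distance $o(1)$ from the law of $F_{n+k,m+1}$.

Since $k\ge2$, neither of these additions changes the backbone. Now let
$$f(F)=\mathbb E\,|B(F+C)\,\triangle\,B(F)|,$$
where $C$ is a uniform $k$-clause on the variables of $F$. Then $f=O(n)$. Each addition changes $f$ by $O(1)$, because $C$ meets the new variables with probability $O(1/n)$.

This proves the lemma for $(s,t)=\pm(1,0)$ and $\pm(k,1)$, and these steps generate $\mathbb Z^2$. ∎

### 3.2 Additivity

For the rest of Section 3 we assume the hypotheses of Theorem 1.6. By Lemma 1.5, $b(F_{n+s,m+t})$ converges in distribution to $\beta$ for all fixed $s,t$.

Stability concerns clauses of length $k$, but we need to add shorter ones. A short clause can be imitated by padding it with frozen literals, and random padding achieves this with probability bounded away from 0.

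**Lemma 3.1.** *Fix $s,t,r$ and $\gamma>0$, and let $G=F_{n+s,m+t}$. Let $C_1,\dots,C_r$ be uniform clauses of fixed lengths between $1$ and $k-1$, independent of each other and of $G$. Let $N$ be the number of them that are blocked in $G$. Then*
$$\mathbb P\big(b(G)\ge\gamma,\ U(G+C_1+\dots+C_r)\ne U(G)+N\big)\to0 .$$

*Proof.* If the blocked clauses by themselves raise the energy by $N$, and the others by themselves leave it unchanged, then all of them together raise it by exactly $N$. Taking a union over subcollections, it therefore suffices to show, for every $r$, that the following two events have vanishing probability:

- $E_1$: $b(G)\ge\gamma$, every $C_j$ is blocked in $G$, and $U(G+C_1+\dots+C_r)<U(G)+r$.
- $E_2$: $b(G)\ge\gamma$, no $C_j$ is blocked in $G$, and $U(G+C_1+\dots+C_r)>U(G)$.

Extend each $C_j$ to a $k$-clause $\hat C_j$ by adding uniformly chosen literals on further variables. Let $\Pi$ be the event that all added literals are frozen in $G$. For large $n$,
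$$\mathbb P\big((E_1\cup E_2)\cap\Pi\big)\ge(\gamma/2)^{kr}\,\mathbb P(E_1\cup E_2).\tag{3.1}$$

The $\hat C_j$ are independent uniform $k$-clauses. So $G_j=G+\hat C_1+\dots+\hat C_j$ has the law of $F_{n+s,m+t+j}$. By Lemma 1.5 and the triangle inequality,
$$\mathbb E|B(G_{j-1})\,\triangle\, B(G)|=o(n).$$
Let $A$ be the event that, for some $j$, a literal of $\hat C_j$ lies in $B(G_{j-1})\triangle B(G)$. Since $\hat C_j$ is independent of this set, $\mathbb P(A)\to0$.

On $\Pi\setminus A$, the clause $\hat C_j$ is blocked in $G_{j-1}$ exactly when $C_j$ is blocked in $G$. We apply Lemma 1.1 on this event.

If every $C_j$ is blocked, then $U(G_r)=U(G)+r$. An assignment that violates $\hat C_j$ also violates $C_j$, so $E_1$ does not occur.

If no $C_j$ is blocked, then $U(G_r)=U(G)$, so some optimal assignment of $G$ satisfies every $\hat C_j$. The added literals are false in this assignment. It therefore satisfies every $C_j$, and $E_2$ does not occur.

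Thus the left side of (3.1) is at most $\mathbb P(A)$, and the lemma follows. ∎

### 3.3 Warnings

Write $F=F_{n,m}$ and fix an optimal assignment $\sigma$. For a variable $v$ in a clause $a$, let $C_{a,v}$ be the $(k-1)$-clause left when the literal of $v$ is removed from $a$. Let $F-v$ be the formula obtained by deleting $v$ and all clauses that contain it. Define
$$W_{a,v}=1\{C_{a,v}\text{ is blocked in }F-a\},\qquad W'_{a,v}=1\{C_{a,v}\text{ is blocked in }F-v\},$$
$$\phi_{a,v}=1\{\text{the literal of }v\text{ in }a\text{ is false under }\sigma\}.$$
Both $W$ and $W'$ are versions of the warnings of the cavity method [11]. We will count $\sum W_{a,v}\phi_{a,v}$ once by clauses and once by variables.

**Lemma 3.2.** $\displaystyle \mathbb E\sum_{a,v}W_{a,v}\phi_{a,v}\ge\mathbb EU(F)+(k-1)\,\mathbb EK(F)-o(n).$

*Proof.* If $a$ is critical, then $W_{a,v}=1$ for all $k$ of its variables. Each of the $U(F)$ clauses violated by $\sigma$ is critical and contributes $k$ to the sum. A critical clause with exactly one true literal contributes $k-1$. It remains to show that a given clause $a$ is critical and has two true literals with probability $o(1)$.

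Let $G=F-a$. Suppose $a$ is critical and its literals $\ell,\ell'$ are true under $\sigma$. Both are frozen in $G$. Viewing them as 1-clauses, and evaluating at $\sigma$, we get
$$U(G+\ell+\ell')\le U(F)=U(G)+1.$$
The literals in two given positions of $a$ are independent of $G$, and their law is within $O(1/n)$ of that of two independent uniform literals. By Lemma 3.1, the event just described occurs together with $b(G)\ge\gamma$ with probability $o(1)$. It occurs together with $b(G)<\gamma$ with probability at most $\gamma$, since $\ell$ must be frozen. Sum over the pairs of positions and let $\gamma\to0$. ∎

**Lemma 3.3.** $\displaystyle \frac1n\,\mathbb E\sum_{a,v}W_{a,v}\phi_{a,v}\to\mathbb E\,g\Big(\frac{ck}2\beta^{k-1}\Big).$

*Proof.* Fix a variable $v$ and put $G=F-v$. The number $d$ of clauses containing $v$ is Binomial$(m,k/n)$, so it is uniformly integrable and converges in law to Poisson($ck$). Given $d$, the following are independent:

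- the formula $G$, which has the law of $F_{n-1,m-d}$;
- the $d$ clauses $C_{a,v}$, which are independent and uniform;
- the signs of the $d$ occurrences of $v$, which are independent and fair.

Call $v$ *regular* if, for every set $S$ of clauses containing $v$,
$$U\Big(G+\sum_{a\in S}C_{a,v}\Big)=U(G)+\sum_{a\in S}W'_{a,v}.\tag{3.2}$$
Call $v$ *quiet* if $W'_{a,v}=0$ for all $a$, and *exceptional* if it is neither regular nor quiet.

Given $d$, Lemma 3.1 shows that $v$ fails to be regular while $b(G)\ge\gamma$ with probability $o(1)$. It fails to be quiet while $b(G)<\gamma$ with probability at most $d\gamma$. So $v$ is exceptional with probability $o(1)$. By uniform integrability, the expected number of pairs $(a,v)$ with $v$ exceptional is $o(n)$.

**Step 1: the two kinds of warning agree.** Suppose $v$ is regular and lies in $a$. Let $S_+$ and $S_-$ be the collections of clauses $C_{a',v}$ coming from the clauses $a'\ne a$ in which $v$ occurs positively and negatively. Minimizing over the value of $v$ gives
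$$U(F-a)=\min_\pm U(G+S_\pm),\qquad U(F-a+C_{a,v})=\min_\pm U(G+S_\pm+C_{a,v}).$$
By (3.2) the difference of these two energies is $W'_{a,v}$. By Lemma 1.1 it is $W_{a,v}$. So $W'_{a,v}=W_{a,v}$ when $v$ is regular. Since $W'_{a,v}=0$ when $v$ is quiet,
$$\mathbb E\sum_{a,v}(W'_{a,v}-W_{a,v})_+=o(n).$$
On the other hand, both $\mathbb E\sum W_{a,v}$ and $\mathbb E\sum W'_{a,v}$ equal $ckn\,\mathbb E\beta^{k-1}+o(n)$. This holds because $b(F-a)$, and $b(G)$ given $d$, converge in distribution to $\beta$. Therefore
$$\mathbb E\sum_{a,v}|W_{a,v}-W'_{a,v}|=o(n).\tag{3.3}$$

**Step 2: the contribution of one variable.** Let $P_v$ and $P'_v$ be the sums of $W'_{a,v}$ over the positive and the negative occurrences of $v$. We claim that, unless $v$ is exceptional,
$$\sum_aW'_{a,v}\phi_{a,v}=\min(P_v,P'_v).\tag{3.4}$$
For quiet $v$ both sides vanish. For regular $v$, equation (3.2) shows that the least number of violated clauses is $U(G)+P_v$ when $v$ is false, and $U(G)+P'_v$ when $v$ is true. The left side of (3.4) is $P_v$ if $\sigma$ makes $v$ false, and $P'_v$ otherwise. Since $\sigma$ is optimal, (3.4) follows.

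Given $d$ and $G$, the clauses $C_{a,v}$ are blocked independently, each with probability $b(G)^{k-1}+O(1/n)$. The pair $(d,b(G))$ converges in distribution to a Poisson($ck$) variable and an independent copy of $\beta$. By Poisson thinning and uniform integrability,
$$\mathbb E\min(P_v,P'_v)\to\mathbb E\,g(ck\beta^{k-1}/2).$$
Together with (3.3) and (3.4), this proves the lemma. ∎

### 3.4 Proof of Theorem 1.6

By (1.2) and Lemma 1.5, $\mathbb EK(F)/n\to c\,\mathbb E\beta^k$. Lemmas 3.2 and 3.3 then give
$$\limsup\frac1n\mathbb EU(F)\le\mathbb E\,g\Big(\frac{ck}2\beta^{k-1}\Big)-(k-1)c\,\mathbb E\beta^k=\mathbb E\Psi(\beta).\qquad∎$$

## 4 Lower bound on the energy

### 4.1 Interpolation

Let $h,h_1,h_2,\dots$ be independent and identically distributed in $[0,1]$. Let $S$ be the sum of a Poisson($ck/2$) number of independent copies of $\min(h_1,\dots,h_{k-1})$, and let $S'$ be an independent copy of $S$. Define
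$$\Phi(h)=\mathbb E\min(S,S')-(k-1)c\,\mathbb E\min(h_1,\dots,h_k).$$
The next lemma is the zero-temperature case of the replica symmetric bound of [7, 15], and the proof is theirs.

**Lemma 4.1.** $\displaystyle\liminf\frac1n\mathbb E\,U(F_{n,m})\ge\Phi(h).$

*Proof.* Changing one clause changes the energy by at most 1. At a cost of $o(n)$, we may therefore take a Poisson($cn$) number of clauses, each made of $k$ independent uniform literals.

Fix $\lambda>0$ and put $\rho=1-e^{-\lambda}$ and $\xi_i=1-e^{-\lambda h_i}$. For $t\in[0,1]$, give each assignment a weight equal to the product of the following independent factors:

- A Poisson($ctn$) number of clauses. Each contributes $1-\rho$ if it is violated, and 1 otherwise.
- A Poisson($ck(1-t)n$) number of uniform literals. Each contributes its own copy of $1-\rho\,\xi_1\cdots\xi_{k-1}$ if it is false, and 1 otherwise.

Let $Z_t$ be the total weight. Let $\langle\cdot\rangle$ denote the average over independent assignments drawn in proportion to their weights. Let $Q_r$ be the fraction of literals that are false in all of $r$ such assignments, and let $\mu_r=\mathbb E\xi_1^r$.

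Differentiating the Poisson means and expanding the logarithm gives
$$\frac{d}{dt}\mathbb E\log Z_t=-cn\sum_{r\ge1}\frac{\rho^r}{r}\,\mathbb E\big\langle Q_r^k-kQ_r\mu_r^{k-1}\big\rangle .$$
For $x,\mu\ge0$, convexity gives $x^k-kx\mu^{k-1}\ge-(k-1)\mu^k$. Hence
$$\mathbb E\log Z_1\le\mathbb E\log Z_0-(k-1)cn\,\mathbb E\log(1-\rho\,\xi_1\cdots\xi_k).$$

Now multiply by $-1/\lambda$ and let $\lambda\to\infty$ with $n$ fixed. The left side tends to the expected energy. The quantity $-\lambda^{-1}\log(1-\rho\,\xi_1\cdots\xi_j)$ lies in $[0,1]$ and tends to $\min(h_1,\dots,h_j)$. The sum $Z_0$ factorizes over the variables, and each literal carries a Poisson($ck/2$) number of factors. So $-\lambda^{-1}\mathbb E\log Z_0\to n\,\mathbb E\min(S,S')$ by dominated convergence, and the lemma follows. ∎

### 4.2 Half-integer strengths

If $h$ is Bernoulli($\beta$), then $\Phi(h)=\Psi(\beta)$. We now show that this choice can always be improved at an interior stationary point.

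**Lemma 4.2.** *If $0<\beta<1$ and $\Psi'(\beta)=0$, then $\Phi(h)>\Psi(\beta)$ for some $h$ with values in $\{0,\frac12,1\}$.*

*Proof.* For $z>0$ define
$$q(z)=\Big(\frac{2z}{ck}\Big)^{1/(k-1)},\qquad\Lambda(z)=(k-1)c\,q(z)^k .$$
Put $y=ck\beta^{k-1}/2$. Then $q(y)=\beta$ and $\Psi(q(z))=g(z)-\Lambda(z)$, and
$$\Lambda'(y)=2\beta,\qquad\Lambda''(y)=\frac{2\beta}{(k-1)y}.\tag{4.1}$$

Let $X=P-P'$, where $P$ and $P'$ are independent Poisson($y$), and let $p_j=\mathbb P(X=j)$. Raising $P$ by one raises $\min(P,P')$ exactly when $X<0$, so $g'(y)=2\,\mathbb P(X>0)$. The hypothesis $\Psi'(\beta)=0$ therefore reads
$$\beta=\mathbb P(X>0).\tag{4.2}$$
Applying the Poisson identity $\mathbb E[Pf(P)]=y\,\mathbb Ef(P+1)$ to $P$ and to $P'$ gives
$$\mathbb EX_+=y\,\mathbb P(X\ge0)-y\,\mathbb P(X\ge2)=y(p_0+p_1).\tag{4.3}$$

For small $s\ge0$, let $h^{(s)}\in\{0,\frac12,1\}$ satisfy
$$\mathbb P(h^{(s)}\ge\tfrac12)=q(y+s),\qquad\mathbb P(h^{(s)}=1)=q(y-s).$$
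Then $S$ has a Poisson($y-s$) number of terms equal to 1, and an independent Poisson($2s$) number of terms equal to $1/2$. In particular $\mathbb ES=y$. With $X_s=S-S'$,
$$\varphi(s):=\Phi(h^{(s)})=y-\tfrac12\,\mathbb E|X_s|-\tfrac12\big(\Lambda(y+s)+\Lambda(y-s)\big).$$

For a function $f$ on $\frac12\mathbb Z$ of at most linear growth, differentiating the Poisson means gives $\frac{d}{ds}\mathbb Ef(X_s)=\mathbb E\,\mathcal Af(X_s)$, where
$$\mathcal Af(z)=2f(z+\tfrac12)+2f(z-\tfrac12)-f(z+1)-f(z-1)-2f(z).$$
For $f(z)=|z|$, we have $\mathcal Af(z)=-1$ at $z=\pm\frac12$, and $\mathcal Af(z)=0$ elsewhere on $\frac12\mathbb Z$. Consequently, on the integers, $\mathcal A^2f$ equals $-4$ at $0$, equals $-2$ at $\pm1$, and vanishes otherwise. Since $X_0$ has the law of $X$,
$$\frac{d}{ds}\mathbb E|X_s|\Big|_{s=0}=0,\qquad\frac{d^2}{ds^2}\mathbb E|X_s|\Big|_{s=0}=-4(p_0+p_1).$$

It follows that $\varphi(0)=\Psi(\beta)$ and $\varphi'(0)=0$. By (4.1)–(4.3),
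$$\varphi''(0)=2(p_0+p_1)-\frac{2\beta}{(k-1)y}=\frac2y\Big(\mathbb EX_+-\frac{\mathbb P(X>0)}{k-1}\Big).$$
The variable $X$ is integer valued and $\mathbb P(X\ge2)>0$, so $\mathbb EX_+>\mathbb P(X>0)$. Hence $\varphi''(0)>0$, and $\varphi(s)>\Psi(\beta)$ for small $s>0$. ∎

### 4.3 Completing the proof of Theorem 1.7

Lemma 4.1 with Bernoulli $h$ gives the weak inequality. If $\Psi$ attains its maximum at some $\beta\in(0,1)$, then $\Psi'(\beta)=0$. Applying Lemma 4.1 to the variable $h$ from Lemma 4.2 makes the inequality strict. ∎

## References

[1] D. Achlioptas and R. Menchaca-Mendez. Unsatisfiability bounds for random CSPs from an energetic interpolation method. *Proc. ICALP* (2012).

[2] M. Bayati, D. Gamarnik and P. Tetali. Combinatorial approach to the interpolation method and scaling limits in sparse random graphs. *Ann. Probab.* 41 (2013), 4080–4115.

[3] G. Biroli, R. Monasson and M. Weigt. A variational description of the ground state structure in random satisfiability problems. *Eur. Phys. J. B* 14 (2000), 551–568.

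[4] B. Bollobás, C. Borgs, J. T. Chayes, J. H. Kim and D. B. Wilson. The scaling window of the 2-SAT transition. *Random Structures Algorithms* 18 (2001), 201–256.

[5] A. Coja-Oghlan and W. Perkins. Belief propagation on replica symmetric random factor graph models. *Ann. Inst. Henri Poincaré D* 5 (2018), 211–249.

[6] D. Coppersmith, D. Gamarnik, M. Hajiaghayi and G. B. Sorkin. Random MAX SAT, random MAX CUT, and their phase transitions. *Random Structures Algorithms* 24 (2004), 502–545.

[7] S. Franz and M. Leone. Replica bounds for optimization problems and diluted spin systems. *J. Stat. Phys.* 111 (2003), 535–564.

[8] G. Istrate, S. Boettcher and A. G. Percus. Spines of random constraint satisfaction problems: definition and connection with computational complexity. *Ann. Math. Artif. Intell.* 44 (2005), 353–372.

[9] S. Janson and M. J. Luczak. A simple solution to the $k$-core problem. *Random Structures Algorithms* 30 (2007), 50–62.

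[10] J. H. Kim. Finding cores of random 2-SAT formulae via Poisson cloning. arXiv:0808.1599 (2008).

[11] M. Mézard and G. Parisi. The cavity method at zero temperature. *J. Stat. Phys.* 111 (2003), 1–34.

[12] R. Monasson and R. Zecchina. Entropy of the $K$-satisfiability problem. *Phys. Rev. Lett.* 76 (1996), 3881–3885.

[13] R. Monasson and R. Zecchina. Statistical mechanics of the random $K$-satisfiability model. *Phys. Rev. E* 56 (1997), 1357–1370.

[14] R. Monasson, R. Zecchina, S. Kirkpatrick, B. Selman and L. Troyansky. Determining computational complexity from characteristic 'phase transitions'. *Nature* 400 (1999), 133–137.

[15] D. Panchenko and M. Talagrand. Bounds for diluted mean-fields spin glass models. *Probab. Theory Related Fields* 130 (2004), 319–336.

[16] J. Singer, I. P. Gent and A. Smaill. Backbone fragility and the local search cost peak. *J. Artificial Intelligence Res.* 12 (2000), 235–270.

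[17] H. Zhou. Long-range frustration in finite connectivity spin glasses: a mean-field theory and its application to the random $K$-satisfiability problem. *New J. Phys.* 7 (2005), 123.

[18] *Inside the critical window of random 2-SAT.* Preprint, arXiv:2612.39208 (2026).
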